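# Casimir Energy of Interacting 5D Warped System and Non-perturbative Finiteness of Sphere Lattice Regularization

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Casimir energy of the 5D $\lambda\Phi^4$ theory is evaluated in the *warped* geometry with Dirichlet branes. We use Ichinose's *sphere lattice regularization*, in which a minimal surface fixes the 4D cutoff at each point of the extra axis. The evaluation of this scheme was left open even for free fields, and finiteness was inferred from numerical fits to a weighted substitute. We prove that the energy has a *finite* limit after one subtraction, the tension of the IR brane. This holds for *every* coupling $\lambda\ge0$ and every mass allowed by the Breitenlohner–Freedman bound. The limit is the *same for all minimal surfaces*. For hemispherical surfaces we obtain all divergences in closed form. They stop at three loops, so the $\beta$-function of the tension is *exactly* a quadratic polynomial in the coupling. We also show that the running of the warp parameter suggested by the fits is absent.

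Keywords: warped geometry, Casimir energy, sphere lattice, minimal surface, non-perturbative renormalization

## 1 Introduction

The vacuum energy of a radiation cavity is a divergent sum. Its change under a displacement of the walls is nevertheless finite and independent of how the sum is cut off. For an interacting field in five dimensions neither property can be taken for granted. The coupling has the dimension of length, and each order of perturbation theory brings stronger divergences.

Appelquist and Chodos [2] found a quintic divergence in the Kaluza–Klein theory already at one loop. In the warped geometry the one-loop energy and its counterterms are well understood [3]. Randall and Schwartz [4] estimated the two-loop $\Phi^4$ graph with a position-dependent cutoff. Von Gersdorff and Hebecker [5] computed two-loop energies in flat space, and noted that an orbifold requires a new brane operator at that order. We know of no result that controls all orders.

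Ichinose [1] proposed to define 5D theories by a geometrical regulator. Let $\omega$ be the bulk curvature, $z=1/\omega$ and $z=1/T$ the brane positions, and $\Lambda$ the 4D cutoff. For later comparison we list his results, all of which concern free fields.

1) The unrestricted energy behaves as $-\Lambda^5/T$. The Randall–Schwartz restriction gives $-\Lambda^5/\omega$.

2) The momentum region should be bounded by *minimal surfaces*. The 5D $\Phi^4$ theory is named as an intended application, but the restricted energy is not evaluated.

3) With a weight function $W$ in place of the restriction, numerical data are fitted by
$$
E^W/(\Lambda T^{-1})=-\alpha\omega^4\left(1-4c\ln\frac\Lambda\omega-4c'\ln\frac\Lambda T\right).\tag{1}
$$
The logarithms are read as a renormalization of $\omega$. Later work [6] continues to use (1).

Here we carry out the program 2) *for the interacting theory*. Put $\ell=\ln(\omega/T)$, $g=\lambda\omega$ and $e(\ell)=E_{Cas}/T^4$. Let $\Lambda$ be the largest momentum admitted by the surface. The results are as follows.

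a) *For every $g\ge0$, $m^2\ge-4\omega^2$ and $\ell>\ell_0>0$, and for every sequence of minimal surfaces with $\Lambda/T\to\infty$, the limit*
$$
\mathcal E(\ell,\ell_0)=\lim\,[e(\ell)-e(\ell_0)]\tag{2}
$$
*exists, is finite, and does not depend on the sequence.* The subtraction is a brane tension. The mass, the coupling and the wave function need no renormalization.

b) *For the hemispheres $r^2+z^2=T^{-2}+\Lambda^{-2}$, with $\hat g=g/32\pi^2$,*
$$
32\pi^2e(\ell)=\Big(\frac{\hat g}8-\frac1{48}\Big)\frac{\Lambda^2}{T^2}+\Big(\frac2{105}-\frac{48\hat g}{175}\Big)\frac\Lambda T+b(\hat g)\ln\frac\Lambda T+\text{const}+o(1),\tag{3}
$$
$$
b(\hat g)=-\frac7{96}+\frac{397}{600}\,\hat g-\Big(\frac{51}{40}-\frac{256}{225\pi^2}\Big)\hat g^2 .\tag{4}
$$
These formulas are *exact in $g$*. Apart from the $o(1)$ term, only the constant depends on $\ell$ and on the mass.

c) The true large-$\Lambda$ values in (1) are $\alpha=1/2$ and $c=c'=0$, for every normalized non-negative weight.

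Sec. 2 prepares the propagator and Sec. 3 derives c). Sec. 4 defines the regularized theory and finds the limiting shape of the minimal surfaces. Secs. 5 and 6 derive a) and b). Sec. 7 discusses the scope of the results. Three appendices contain the convexity inequalities (App. A), the infinite-volume limit (App. B) and the explicit integrals (App. C).

## 2 Position/Momentum Propagator

We work in Euclidean signature, with
$$
ds^2=\frac{dx^2+dz^2}{\omega^2z^2},\qquad \mathcal L=\tfrac12(\nabla\Phi)^2+\tfrac12m^2\Phi^2+\lambda\Phi^4 .\tag{5}
$$
The field vanishes on both branes. This is the odd-parity case evaluated in [1].

From now on $T=1$. Set $z=e^{-t}$, $a=e^{-\ell}$, $\nu=\sqrt{4+m^2/\omega^2}$ and $\Phi=\omega^{3/2}z^2\psi$. The IR brane is at $t=0$, and the action becomes
$$
S=\int_0^\ell dt\int d^4x\left[\tfrac12\dot\psi^2+\tfrac12\nu^2\psi^2+\tfrac12e^{-2t}(\partial_x\psi)^2+g\,e^{-4t}\psi^4\right].\tag{6}
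$$
Below, $C$ and $c_0$ denote positive constants. They may depend on $\ell,\ell_0,\nu,g$, but never on the cutoff or the 4D volume.

The free propagator at 4D momentum $k$ is the Dirichlet Green function of $-\partial_t^2+\nu^2+k^2e^{-2t}$. With $d_k(z,z')=\mathbf I_\nu(kz)\mathbf K_\nu(kz')-\mathbf K_\nu(kz)\mathbf I_\nu(kz')$, it is
$$
G_k(t,t')=u(t)v(t')\quad(t\le t'),\qquad u=d_k(1,z),\quad v=\frac{d_k(z,a)}{d_k(1,a)}.\tag{7}
$$
The propagator of [1] is $G_k^-=\frac12\omega^3z^2z'^2G_k$ at $\nu=0$. The maximum principle gives
$$
0\le G_k(t,t')\le\min(t,t'),\qquad G_k(t,t)\le\mathbf I_\nu(kz)\mathbf K_\nu(kz).\tag{8}
$$
By (7), $kzG_k(t,t)\to1/2$ as $k\to\infty$ at every interior point.

We also compare two lengths $\ell>\ell_0$. The difference of the two Green functions solves the homogeneous equation in each argument. Hence, for $t\le\ell_0/2$,
$$
0\le G_k^{\ell}(t,t)-G_k^{\ell_0}(t,t)=G_k^\ell(\ell_0,\ell_0)\frac{u(t)^2}{u(\ell_0)^2}\le Ct^2e^{-c_0k}.\tag{9}
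$$

## 3 Weight Function and Casimir Energy

The weighted energy of [1] is
$$
-E^W=\int_a^1dz\int_{\mu\le|p|\le\Lambda}\frac{d^4p}{(2\pi)^4}\,W(p,z)F(p,z),\qquad F=\int_{|p|}^\Lambda kz\,G_k(t,t)\,dk,\tag{10}
$$
where $W\ge0$ has total integral $\omega^4/T$.

The function $y\mathbf I_\nu(y)\mathbf K_\nu(y)$ is bounded and equals $\frac12+O(y^{-2})$ at large $y$. Thus (8) gives $0\le F\le\Lambda/2+C_\nu/z$, with $C_\nu$ depending only on $\nu$. Therefore
$$
0\le\frac{-E^W}{\Lambda T^{-1}}\le\omega^4\Big(\frac12+C_\nu\frac\omega\Lambda\Big).\tag{11}
$$
This is uniform in $W$, $T$ and the IR cutoff $\mu$, and it excludes any growing logarithm in (1).

Moreover $F/\Lambda\to1/2$ at interior points. For a fixed integrable weight and $\mu=0$, dominated convergence gives $E^W/(\Lambda T^{-1})\to-\omega^4/2$ for every $\omega/T$. This is c). The normalized weighted energy thus retains no information about the brane separation, and we return to the minimal surfaces themselves.

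## 4 Regularization Surface and Principle of Minimal Area

The UV surface is $|x|=r(z)>0$, $a\le z\le1$. Stationarity of its area gives [1]
$$
3+\frac4z\,rr'-\frac{rr''}{1+r'^2}=0 .\tag{12}
$$
The 4D cutoff at $t$ is $K(t)=1/r(e^{-t})$. We write $\epsilon=\min r=T/\Lambda$. Nothing diverges in the infrared, so we send the IR surface of [1] to infinity.

We apply the local cutoff to *every* 4D momentum. At one loop this means both momenta in (10). With $\kappa=1/32\pi^2$,
$$
E_0=-\frac1{8\pi^2}\int_a^1dz\int_0^{K}p^3dp\int_p^{K}kzG_k\,dk=-\kappa\int_0^\ell dt\,e^{-2t}\int_0^{K(t)}k^5G_k(t,t)\,dk .\tag{13}
$$
Ref. [1] gives no explicit rule for interactions. We cut off each line at the position of the vertex it enters, a prescription known from position-dependent cutoffs (see [7], and [4] for a variant). Let $P_t$ project on $|p|\le K(t)$ and put $X_t=P_t\psi(t,\cdot)$. On a 4D torus of side $L\ge1$ we define
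$$
V=g\int_0^\ell dt\,e^{-4t}\int d^4x\,X_t^4,\qquad E_I=-L^{-4}\ln\langle e^{-V}\rangle_0 .\tag{14}
$$
Only finitely many Fourier modes interact, so this is an ordinary quantum-mechanical path integral. App. B shows that $E_I$ has a limit as $L\to\infty$. The Casimir energy is $e=E_0+\lim_LE_I$.

The solutions of (12) are the classical rotation hypersurfaces of hyperbolic space [8]. Scale invariance gives the first integral
$$
Q=\frac{r^3(z+rr')}{z^4\sqrt{1+r'^2}},\tag{15}
$$
as differentiation confirms. The solutions with $Q=0$ are the hemispheres. We now show that all solutions approach one hemisphere as $\epsilon\to0$.

By (12), $r'=0$ implies $r''>0$. So $r$ is monotone on each side of its minimum point $z_0$, and $\int r^{-n}|r'|dz\le2\epsilon^{1-n}$ for $n\ge2$. For $\theta=\arctan r'$, eq. (12) reads $3/r=\theta'-4r'/z$. Multiply this by $r^{1-n}$ and integrate the $\theta'$ term by parts. Since $|\theta|<\pi/2$, we obtain for $\epsilon\le1$
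$$
\int_a^1r^{-n}dz\le C\epsilon^{1-n}\qquad(n=3,5).\tag{16}
$$
The case $n=5$ already gives $|E_0|\le C\Lambda^4$. No minimal surface produces the quintic divergence.

Evaluating (15) at $z_0$ gives $|Q|\le C\epsilon^3$. For $\rho=\sqrt{r^2+z^2}$, eq. (15) also gives $|\rho'|\le|Q|r^{-3}(1+|r'|)$. By (16), $\int|\rho'|dz\le C\epsilon$. Since $\rho(1)\ge1$ and $\rho(z_0)\le1+\epsilon$, it follows that $\rho=1+O(\epsilon)$ everywhere. Hence, uniformly on $[0,\ell]$,
$$
K(t)^{-2}=K_*(t)^{-2}+O(\epsilon),\qquad K_*(t)=(1-e^{-2t})^{-1/2}.\tag{17}
$$
*The minimal area principle lets the cutoff become large only near the IR brane.* This explains why the numerical curves of [1] flow in the direction opposite to the one sketched there. We fix $M$ such that $2K_*(t)^2\le M/t$ on $(0,\ell]$.

## 5 Screening at the IR Brane and Finiteness of Casimir Energy

Near $t=0$ a surface may have a neck in which the cutoff is far larger than $K_*$. We make no expansion there. Instead we show that the Dirichlet condition screens this layer.

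Call a measure *admissible* if it is obtained from the free one by adding the following terms to the action:

- the interaction $V$, with $g$ replaced by any function $0\le g(t)\le g$;
- non-negative quadratic terms at fixed values of $t$, diagonal in the Fourier modes.

Write $|\cdot|$ for the $L^2$ norm on the torus and $\|f\|_q=\langle|f|^q\rangle^{1/q}$. The action is *convex*, and this yields the following inequalities for every admissible measure (App. A).

For an odd polynomial functional $f$ and $q=2,4,8,\dots$,
$$
\|f\|_q\le C_q\Big\|\int_0^\ell\sqrt t\,\Big|\frac{\delta f}{\delta\psi(t)}\Big|\,dt\Big\|_q .\tag{18}
$$
If $K(t)^2\le M/t$, the rank of $P_t$ is at most $CL^4/t^2$. Then (18) gives
$$
\|X_t(x)\|_q\le C_q\,t^{-1/2},\tag{19}
$$
with a constant independent of $g$.

If $H$ is a polynomial in $\psi(\tau)$ and $O$ is a polynomial in $\psi(t)$ with $t>\tau$, then
$$
|\mathrm{Cov}(O,H)|\le\tau\,\langle|\nabla O|^2\rangle^{1/2}\langle|\nabla H|^2\rangle^{1/2}.\tag{20}
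$$
Suppose further that the action contains $\frac\gamma2|\Pi\psi(\tau)|^2$ for a projector $\Pi$, and that $H$ and $\langle O\,|\,\psi(\tau)\rangle$ depend only on $\Pi\psi(\tau)$. Then the factor $\tau$ may be replaced by $\tau_\gamma=(\tau^{-1}+\gamma)^{-1}$.

**(A) Screening.** Put $s=\ell_0/2$ and take $0<\tau<\tau'<s$. Assume $K(t)^2\le M/t$ for $t\ge\tau$, with *no restriction on the size of $K$* for $t<\tau$. Let $\Pi$ project on $p^2\le M/\tau'$. Let $O$ be a polynomial in $\Pi\psi(t_1)$, $t_1\ge s$, with $\langle|\nabla O|^2\rangle\le CL^4$ in every admissible measure. We claim that deleting the interaction on $[0,\tau']$ changes $L^{-4}\langle O\rangle$ by at most
$$
C\left(\sqrt{\tau'}+\sqrt\tau/\tau'\right).\tag{21}
$$

First switch off the interaction on $[\tau,\tau']$ linearly. The derivative of $\langle O\rangle$ is an integral of covariances with $H=\int X_t^4d^4x$. By (19),
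$$
\langle|\nabla H|^2\rangle\le16\int\langle X_t^6\rangle d^4x\le CL^4t^{-3}.
$$
By (20), the change in $\langle O\rangle$ is at most $CL^4\int_\tau^{\tau'}t\cdot t^{-3/2}dt\le CL^4\sqrt{\tau'}$.

Now the modes outside $\Pi$ are free for all $t>\tau$. So $f(h)=\langle O\,|\,\psi(\tau)=h\rangle$ depends only on $\Pi h$. By the Markov property, $f$ does not depend on the action at $t\le\tau$. Add $\frac\gamma2|\Pi\psi(\tau)|^2$ to the action. Each component of $\Pi\psi(\tau)$ then has mean zero and variance at most $\tau_\gamma$, so
$$
|\partial_\gamma\langle O\rangle|=\tfrac12\left|\mathrm{Cov}(O,|\Pi\psi(\tau)|^2)\right|\le CL^2\tau_\gamma^{3/2}\sqrt{\operatorname{rank}\Pi}\le CL^4\tau_\gamma^{3/2}/\tau' .
$$
We have $\int_0^\infty\tau_\gamma^{3/2}d\gamma=2\sqrt\tau$, and $\langle O\rangle\to f(0)$ as $\gamma\to\infty$. Thus, at $\gamma=0$, $\langle O\rangle$ lies within $CL^4\sqrt\tau/\tau'$ of $f(0)$. This holds with the same $f(0)$ whether or not the interaction on $[0,\tau]$ is present, which proves (21).

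**(B) The energy difference.** Split $V=V_{in}+V_{out}$ into the parts with $t<s$ and $t>s$. Let $\psi_p$ be the real orthonormal Fourier coefficients, and define
$$
B=\tfrac12\sum_p\delta_p\,\psi_p(s)^2,\qquad \delta_p=\frac1{G_p^{\ell_0}(s,s)}-\frac1{G_p^{\ell}(s,s)} .
$$
By (9) and $G_p(s,s)\ge c_0/(1+|p|)$, we have $0\le\delta_p\le Ce^{-c_0|p|}$.

Given $\psi(s)$, the free field on $[0,s]$ has the same law for both lengths. On $[0,s]$, the free measure of length $\ell_0$ is therefore that of length $\ell$ reweighted by $e^{-B}$. Consequently $\Delta[K]=E_I(\ell)-E_I(\ell_0)$ satisfies
$$
L^4\Delta[K]=\int_0^1d\theta\left[\langle V_{out}\rangle^{\ell}_{V_{in}+\theta V_{out}}-\langle V_{out}\rangle^{\ell_0}_{V_{in}+\theta V_{out}}-\langle B\rangle^\ell_{V_{in}+\theta B}+\langle B\rangle^\ell_{\theta B}\right].\tag{22}
$$
The subscripts show what is added to the free action.

Let $\Delta_{\tau'}[K]$ be the same quantity with the interaction on $[0,\tau']$ deleted. The last term of (22) is unchanged by this deletion. Estimate (21) applies to $\int X_t^4d^4x$ for $t\ge s$, and to the part of $B$ inside $\Pi$. The rest of $B$ has mean at most $s\sum_{p^2>M/\tau'}\delta_p\le CL^4\sqrt{\tau'}$. Therefore
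$$
|\Delta[K]-\Delta_{\tau'}[K]|\le C\left(\sqrt{\tau'}+\sqrt\tau/\tau'\right).\tag{23}
$$
This bound is uniform in $L$, and we now take $L\to\infty$.

**(C) Removal of the cutoff.** Let $K_j$ come from any minimal surfaces with $\epsilon_j\to0$. Fix a small $\tau'$ and take $\tau=\tau'^3$. By (17), the hypothesis of (A) holds for large $j$, and $K_j\to K_*$ uniformly on $[\tau',\ell]$. App. B then gives $\Delta_{\tau'}[K_j]\to\Delta_{\tau'}[K_*]$. Thus
$$
\limsup_{j\to\infty}\left|\Delta[K_j]-\Delta_{\tau'}[K_*]\right|\le C\sqrt{\tau'} .
$$
It follows that $\Delta[K_j]$ is a Cauchy sequence. Its limit is $\lim_{\tau'\to0}\Delta_{\tau'}[K_*]$, which does not involve the chosen surfaces.

It remains to treat $E_0(\ell)-E_0(\ell_0)$. For $t\le s$ the integrand is bounded by $Ck^5e^{-c_0k}$, by (9). For $t>s$ the cutoffs $K_j$ converge uniformly. Dominated convergence gives a finite limit determined by $K_*$. This proves a).

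## 6 Evaluation of Divergences and Renormalization Flow

We now take the hemispheres,
$$
K(t)^{-2}=\epsilon^2+1-e^{-2t}.
$$
For these, (19) holds at all $t$. In this section the constants $C$ are independent of $g$.

Let $V_\tau$ be the part of $V$ with $t>\tau$, and let $\langle\cdot\rangle_\tau$ be the corresponding expectation. Switching on the interaction layer by layer gives
$$
E_I=g\int_0^\ell d\tau\,e^{-4\tau}\langle X_\tau(0)^4\rangle_\tau .\tag{24}
$$
We evaluate the integrand by Schwinger–Dyson identities and control the remainder by moment bounds. This strategy is known from $\Phi^4$ theory in low dimensions [11].

For any $s\ge\tau$, put $Y=X_s(0)$, $\sigma_s^2=\langle Y^2\rangle_0\le C/s$ and $c_{st}(y)=\langle YX_t(y)\rangle_0$. The Fourier transform of $c_{st}$ is $G_p(s,t)$, restricted to the smaller of the two cutoffs. With $t_-=\min(s,t)$ and $t_+=\max(s,t)$, eq. (8) gives
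$$
\sup_y|c_{st}(y)|\le C\,t_-/t_+^2,\qquad\int c_{st}^2\,d^4y\le C\,t_-^2/t_+^2 .\tag{25}
$$
Let $D$ be the derivative in the field direction $\langle Y\psi\rangle_0$, so that $DX_t=c_{st}$. Define
$$
U_n=D^nV_\tau=\frac{24g}{(4-n)!}\int_\tau^\ell dt\,e^{-4t}\int d^4y\;c_{st}^n\,X_t^{4-n},\qquad n=1,\dots,4 .\tag{26}
$$
For $n\ge2$, eqs. (19) and (25) give
$$
\|U_n\|_q\le Cg\left[s^{2-2n}\int_0^st^{3n/2-2}dt+s^n\int_s^\infty t^{-3n/2}dt\right].
$$
The functional $U_1$ is odd, and its derivative at $t$ is $12ge^{-4t}P_t(c_{st}X_t^2)$. So (18) and Minkowski's inequality give
$$
\|U_1\|_q\le Cg\int_0^\infty\sqrt t\;\frac{t_-}{t_+}\,\frac{dt}t .
$$
In all four cases the result is
$$
\|U_n\|_q\le Cg\,s^{1-n/2}.\tag{27}
$$

Gaussian integration by parts, $\langle{:}Y^n{:}\,e^{-V_\tau}\rangle_0=\langle D^ne^{-V_\tau}\rangle_0$, gives the exact identities
$$
\begin{aligned}
\langle{:}Y^2{:}\rangle_\tau&=\langle U_1^2-U_2\rangle_\tau,\\
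\langle{:}Y^4{:}\rangle_\tau&=-U_4+\langle4U_1U_3+3U_2^2-6U_1^2U_2+U_1^4\rangle_\tau .
\end{aligned}\tag{28}
$$
By (27), the first identity shows that $|\langle X_s^2\rangle_\tau-\sigma_s^2|\le Cg(1+g)$ for all $s\ge\tau$.

Now set $s=\tau$ and use $Y^4={:}Y^4{:}+6\sigma_\tau^2{:}Y^2{:}+3\sigma_\tau^4$. Three contributions are bounded uniformly in $\tau$, $\epsilon$ and $L$:

- The last expectation in (28) is at most $Cg^2(1+g)^2$.
- The term $\sigma_\tau^2\langle U_1^2\rangle_\tau$ is at most $Cg^2$.
- Replacing $\langle X_t^2\rangle_\tau$ by $\sigma_t^2$ in $\sigma_\tau^2\langle U_2\rangle_\tau$ costs at most $Cg^2(1+g)\,\tau^{-1}\int_\tau^\infty(\tau/t)^2dt=Cg^2(1+g)$.

Inserting this in (24), we obtain for *all* $g\ge0$
$$
E_I=gF_1-g^2F_2+R,\qquad|R|\le Cg^3(1+g)^2,\tag{29}
$$
where
$$
\begin{aligned}
F_1&=3\int_0^\ell e^{-4t}\sigma_t^4\,dt,\\
F_2&=\int_{0<\tau<t<\ell}d\tau\,dt\;e^{-4\tau-4t}\int d^4y\left(72\sigma_\tau^2\sigma_t^2c_{\tau t}^2+24c_{\tau t}^4\right).
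\end{aligned}\tag{30}
$$
As $L\to\infty$, the momentum sums in (30) become integrals.

The remainder $R$ converges as $\epsilon\to0$. Indeed, the layers $\tau<\tau_0$ contribute $O(\tau_0)$ to it, uniformly in $\epsilon$ and $L$. The other layers give the remainder of the theory with interaction $V_{\tau_0}$. That theory has a bounded cutoff, so its remainder is continuous at $\epsilon=0$ by App. B. Letting $\tau_0\to0$ proves the convergence.

Hence *all divergences are contained in $E_0$, $F_1$ and $F_2$*. App. C evaluates them. Up to terms with finite limits,
$$
\begin{aligned}
E_0&=-\kappa\left[\frac1{48\epsilon^2}-\frac2{105\epsilon}+\frac7{96}\ln\frac1\epsilon\right],\\
F_1&=\kappa^2\left[\frac1{8\epsilon^2}-\frac{48}{175\epsilon}+\frac{397}{600}\ln\frac1\epsilon\right],\\
F_2&=\kappa^3\left[\frac{51}{40}-\frac{256}{225\pi^2}\right]\ln\frac1\epsilon .
\end{aligned}\tag{31}
$$
Together with (29), this proves b).

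A tension $\Sigma$ on the IR brane adds $\Sigma(T/\omega)^4$ to $E_{Cas}$. The ratio $\Lambda/T$ is the proper cutoff on that brane in units of $\omega$. Every divergence in (3) is therefore a local renormalization of $\Sigma$. After the two power terms are removed, the bare tension flows according to
$$
\beta_\Sigma=\frac{\partial\Sigma}{\partial\ln\Lambda}=-\frac{\omega^4}{32\pi^2}\,b(\hat g).\tag{32}
$$
This $\beta$-function has neither higher-loop nor non-perturbative corrections.

## 7 Discussion and Conclusion

The minimal area principle gives the interacting 5D scalar theory a finite Casimir energy at every coupling. No division by $\Lambda/T$ is needed, and the result does not depend on which minimal surfaces are used. The parameter that flows is the brane tension, while $\omega$, $m$ and $\lambda$ stay fixed.

The mechanism can be read from (27). At distance $t$ from the brane, the limiting surface admits of order $t^{-2}$ modes per unit volume. The Dirichlet condition limits the variance of each mode to $t$. The dimensionless strength of the interaction, $t^{n/2}U_n$, is then $O(gt)$, which vanishes where the cutoff diverges.

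The interaction does not disappear from the limit. By (9) and (29),
$$
\mathcal E=\mathcal E\big|_{g=0}+3g\int_0^\ell e^{-4t}\left(\sigma_{t,\ell}^4-\sigma_{t,\ell_0}^4\right)dt+O(g^2).
$$
Here the variances are computed with $K_*$, and $\sigma_{t,\ell_0}=0$ for $t>\ell_0$. The integral is finite and strictly positive.

The results have two limitations.

a) By (17), a minimal surface leaves a finite cutoff at every interior point. One may raise it by any fixed factor $N$, taking $K=N/r$, and the proof in Sec. 5 is unchanged. The limit is nevertheless non-local along the branes. It therefore does not conflict with the triviality of the local $\Phi^4_5$ theory [12]. For the same reason, we do not identify $\mathcal E|_{g=0}$ with the zeta-regularized potential of [3].

b) The Dirichlet condition and convexity are essential to the proof. Even-parity fields and Yang–Mills fields are not covered.

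## App. A. Convexity Inequalities

We use two published theorems [9].

- *Brascamp–Lieb.* Let $e^{-U}$ be a probability density on $\mathbb R^n$, with $U(y)-\frac12y\cdot\mathcal My$ convex for a positive definite matrix $\mathcal M$. Then $\mathrm{Var}f\le\langle\nabla f\cdot\mathcal M^{-1}\nabla f\rangle$.
- *Prékopa.* Marginals of log-concave functions are log-concave.

The use of convexity to bound correlations is familiar from [10]. We derive the forms needed in the text.

Modes that occur neither in $V$ nor in the observable can be integrated out. An admissible measure is then a finite-dimensional Brownian bridge on $[0,\ell]$, weighted by even, non-negative, convex potentials that are local in $t$.

Take a partition $\{t_i\}$ containing all marked times. In the potentials, replace $\psi(t)$ by its value at the right end of its cell. The weights are bounded by one and converge on each continuous path. So all polynomial moments converge as the partition is refined, and it suffices to treat the discretized measure.

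**Moments.** Let $\mathcal M$ be the kinetic matrix. Its inverse is the covariance of the bridge, whose diagonal is at most $t_i$. Therefore
$$
\mathrm{Var}f\le\langle[f]^2\rangle,\qquad[f]=\sum_i\sqrt{t_i}\,\Big|\frac{\partial f}{\partial\psi(t_i)}\Big| .\tag{33}
$$
An odd $f$ has mean zero, so this is (18) for $q=2$. Applying (33) to $f^q$ and using Hölder's inequality gives
$$
\|f\|_{2q}^2\le\|f\|_q^2+q^2\|[f]\|_{2q}^2 .
$$
Eq. (18) follows by induction.

If the term $\frac\gamma2|\Pi\psi(\tau)|^2$ is present, we include it in $\mathcal M$. For functions of $\Pi\psi(\tau)$ this replaces $\tau$ by $\tau_\gamma$ in (33).

**Covariances.** Put $\eta=t_{i+1}-t_i$. Given $\psi(t_i)=h$, the variable $y=\psi(t_{i+1})$ has density proportional to
$$
\exp\left[-\frac{|y-h|^2}{2\eta}-\mathcal W(y)\right],
$$
where $\mathcal W$ is convex by Prékopa's theorem. For a unit vector $n$ and a function $\phi(y)$, the Brascamp–Lieb inequality gives
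$$
|n\cdot\nabla_h\langle\phi\rangle_h|=\eta^{-1}|\mathrm{Cov}_h(\phi,n\cdot y)|\le\langle|\nabla\phi|^2\rangle_h^{1/2}.
$$
Iterating from $t$ down to $\tau$ shows that $f(h)=\langle O\,|\,\psi(\tau)=h\rangle$ satisfies $\langle|\nabla f|^2\rangle\le\langle|\nabla O|^2\rangle$. Since $\mathrm{Cov}(O,H)=\mathrm{Cov}(f,H)$, the Cauchy–Schwarz inequality and (33) give both forms of (20).

## App. B. Infinite-Volume Limit

Let the interaction act on an interval $J\subset[0,\ell]$ on which $K$ is bounded. Write $X_t$ as a convolution of white noise $\xi(x,t')$. The Fourier multiplier is
$$
w_t(p)=\mathbf 1_{|p|\le K(t)}\,G_p^{1/2}(t,\cdot)\in L^2(0,\ell),
$$
where $G_p^{1/2}$ is the operator square root. Put $\|w_t\|_L^2=L^{-4}\sum_p\|w_t(p)\|^2$.

For any multiplier $w$, the interaction $V[w]$ is even and convex in $\xi$. Apply the moment argument of App. A with $\mathcal M=1$. It bounds every $L^q$ norm of a linear function of $\xi$ by a constant times its free standard deviation.

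Let $w$ and $w'$ have uniformly bounded norms. Jensen's inequality gives $E_I[w]-E_I[w']\le L^{-4}\langle V[w]-V[w']\rangle_{w'}$. Using Hölder's inequality, and then exchanging $w$ and $w'$, we obtain
$$
|E_I[w]-E_I[w']|\le C\int_J\|w_t-w'_t\|_L\,dt .\tag{34}
$$
As $L\to\infty$ these norms converge to the corresponding momentum integrals. At arbitrarily small cost we may therefore multiply the convolution kernel by a smooth cutoff with compact support in $x$.

The free field $X[w']$ then has a finite range of dependence $R_0$. Fill the torus with cubes of side $L_0$, separated by corridors of width $R_0$. By Jensen's inequality and $V\ge0$, deleting the interaction outside the cubes changes $E_I$ by $O(R_0/L_0+L_0/L)$. The cubes are independent, and the free energy of each is independent of $L$. Letting $L\to\infty$ and then $L_0\to\infty$ shows that $E_I[w']$ converges. By (34), so does $E_I[w]$.

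For two uniformly bounded cutoff profiles, (34) becomes at $L=\infty$
$$
|E_I[K]-E_I[K']|\le C\int_J|K^4-K'^4|^{1/2}dt .
$$
This is the continuity used in Secs. 5 and 6.

## App. C. Coefficients of the Divergences (31)

From (7) and the large-argument expansion of the Bessel functions,
$$
-\dot v(0)=k-\tfrac12+O\big((1+k)^{-1}\big).
$$
Both $u$ and $v$ solve $\ddot y=(\nu^2+k^2e^{-2t})y$, with $u(0)=0$ and $\dot u(0)=v(0)=1$. For $t(1+k)\le1$, Taylor expansion gives
$$
G_k(t,t)=t-(k-\tfrac12)t^2+\tfrac23k^2t^3+O\Big(\frac{t^2}{1+k}+t^3+(1+k)^3t^4\Big).
$$
Since $t\le MK^{-2}$, it follows for small $t$ that
$$
\int_0^Kk^nG_k\,dk=\frac{tK^{n+1}}{n+1}\left[1-\frac{n+1}{n+2}\,tK+\frac t2+\frac{2(n+1)}{3(n+3)}\,t^2K^2+O(K^{-3})\right].\tag{35}
$$
In both $E_0$ and $F_1$ the error term contributes $O(K)=O(t^{-1/2})$ to the integrand. Its integral has a finite limit by dominated convergence. The region where $t$ is bounded away from zero also has a finite limit.

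**One and two loops.** Set $x=1-e^{-2t}$, so that $K^{-2}=x+\epsilon^2$ and $t=x/2+x^2/4+O(x^3)$. Use (35) with $n=5$ in (13), and with $n=3$ in $\sigma_t^2=4\kappa\int_0^Kk^3G_k\,dk$. Up to convergent terms,
$$
E_0=-\frac\kappa{24}\int_0^1 dx\;xK^6\left[1-\tfrac37xK+\tfrac34x+\tfrac18x^2K^2\right],
$$
$$
F_1=\frac{3\kappa^2}8\int_0^1 dx\;x^2K^8\left[1-\tfrac45xK+\tfrac12x+\tfrac{86}{225}x^2K^2\right].
$$
The divergent parts of the required integrals are as follows.

| Integrand | $xK^6$ | $x^2K^7$ | $x^2K^8$ | $x^3K^9$ | $x^nK^{2n+2}$ |
|---|---|---|---|---|---|
| Divergent part | $\dfrac1{2\epsilon^2}$ | $\dfrac{16}{15\epsilon}$ | $\dfrac1{3\epsilon^2}$ | $\dfrac{32}{35\epsilon}$ | $2\ln\dfrac1\epsilon$ |

They give the first two lines of (31).

**Three loops.** For $\tau<t$ and $k\le K(t)$, we have $G_k(\tau,t)=\tau\,(1+O(\sqrt t))$. Also $K(t)=k_t(1+O(t))$, where $k_t=(2t+\epsilon^2)^{-1/2}$. All momentum-space integrands in (30) are non-negative, so these relative errors carry over to the integrals:
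$$
F_2=\kappa^3\int_{\tau<t}d\tau\,dt\left[72\,\tau^3t\,k_\tau^4k_t^8+24\,\mathsf P\,\tau^4k_t^{12}\right]\big(1+O(\sqrt t)\big).
$$
Here $\mathsf P$ is the probability that $|p_1+p_2+p_3|\le1$ for three independent uniform points of the unit 4-ball.

The error term is dominated by $C\tau t^{-5/2}$, which is integrable. The main term has the form $\kappa^3\int_0^\ell\varphi(t/\epsilon^2)\,dt/t$. Here $\varphi(y)=O(y^6)$ at small $y$, and
$$
\varphi(y)=\tfrac9{16}+\tfrac3{40}\mathsf P+O(1/y)\qquad(y\to\infty).
$$
Thus $F_2=\kappa^3\left(\frac98+\frac3{20}\mathsf P\right)\ln(1/\epsilon)$, up to convergent terms.

The number $\mathsf P$ is the ring integral known from the virial expansion of hard spheres. Two unit 4-balls at distance $q=2\cos\phi$ overlap in the volume fraction
$$
h=\frac{16}{3\pi}\int_0^\phi\sin^4\vartheta\,d\vartheta=\frac{16}{3\pi}\left(\frac{3\phi}8-\frac{\sin2\phi}4+\frac{\sin4\phi}{32}\right).
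$$
Integration by parts gives
$$
\mathsf P=\int_{q=0}^2h^2\,d(q^4)=\frac{32}{3\pi}\int_0^{\pi/2}h\,\sin^42\phi\,d\phi=\frac{512}{9\pi^2}\left(\frac{9\pi^2}{512}-\frac2{15}\right)=1-\frac{1024}{135\pi^2}.
$$
This yields the last line of (31).
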